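\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\textbf{A time-independent lower bound on the radius of spatial analyticity for the KdV equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Wang proved that a solution of the KdV equation on the line with analytic datum has radius of spatial analyticity at least $c|t|^{-1/4}$ for large $|t|$. We give a short and elementary proof of a stronger statement: the radius is bounded below by a constant. The proof compares suitable finite linear combinations of the classical conserved quantities with weighted $L^2$ norms. It uses no dispersive estimates and no local theory in analytic spaces.
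\end{abstract}

\section{Introduction}

We study real-valued solutions of the Cauchy problem for the Korteweg--de Vries (KdV) equation
\begin{align}\label{kdv}
u_t+u_{xxx}+uu_x=0, \quad t,x\in \mathbb{R}, \qquad u(0,x)=u_0(x).
\end{align}
The problem is well understood in Sobolev spaces. Global well-posedness in $H^s(\mathbb{R})$ for integers $s\geq 3$ is classical, see Bona and Smith \cite{BS}. It was extended to $s>-\frac34$ by the work of Kenig, Ponce and Vega \cite{KPV} and of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}.

Analytic data are measured in the Gevrey spaces $G^\sigma$, $\sigma>0$, with norm
$$
\|f\|_{G^\sigma}=\|e^{\sigma|\xi|}\widehat f(\xi)\|_{L^2(\mathbb{R})},
\qquad
\widehat f(\xi)=\frac1{2\pi}\int_{\mathbb{R}}e^{-ix\xi}f(x)\,\mathrm dx.
$$
Every $f\in G^\sigma$ extends holomorphically to the strip $|\mathrm{Im}\, z|<\sigma$. Gruji\'c and Kalisch \cite{GK} showed that a solution with datum in $G^{\sigma_0}$ stays in that space for a short time. For long times, one looks for a radius $\sigma(t)$, as large as possible, such that $u(t)\in G^{\sigma(t)}$.

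Kato and Masuda \cite{KM} proved that some positive radius exists on each bounded time interval. For large $|t|$, Bona and Gruji\'c \cite{BG} obtained the lower bound $e^{-ct^2}$, and Bona, Gruji\'c and Kalisch \cite{BGK} obtained $c|t|^{-12}$. Selberg and da Silva \cite{SdS} reached $c|t|^{-4/3-\varepsilon}$ by iterating an almost conservation law, and Tesfahun \cite{Tes} removed the $\varepsilon$. Huang and Wang \cite[Theorem 1.1]{HW} then proved
\begin{align}\label{hw}
\sigma(t)\geq c|t|^{-\frac14}\quad\text{as } |t|\to\infty,
\end{align}
with $c$ depending on $\sigma_0$ and $\|u_0\|_{G^{\sigma_0}}$. To our knowledge this is still the best bound on the line (see the recent account in \cite{AK}), and no other proof of it has appeared. The argument in \cite{HW} has three parts:
\begin{description}
\item[(1)] local well-posedness in Gevrey--Bourgain spaces, based on the bilinear estimate of \cite{KPV};
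\item[(2)] cubic and quartic corrections to the Gevrey energy, whose multipliers are bounded by long polynomial factorizations;
\item[(3)] control of the quintic error by Gr\"unrock's estimate \cite{Gr}, followed by scaling and an iteration in time.
\end{description}
We prove the following result without any of these steps.

\begin{theorem}\label{thm}
There is an absolute constant $c_0>0$ with the following property. Let $\sigma_0>0$, let $u_0\in G^{\sigma_0}$ be real-valued, and set
\begin{align}\label{sigma}
\sigma=\min\Big\{\frac{\sigma_0}{2},\ c_0\|u_0\|_{G^{\sigma_0}}^{-2/3}\Big\}.
\end{align}
Then \eqref{kdv} has a unique smooth global solution $u$. It belongs to $C(\mathbb{R};G^\sigma)$ and satisfies
$$
\|u(t)\|_{G^\sigma}\leq 3\|u_0\|_{G^{\sigma_0}},\quad t\in\mathbb{R}.
$$
In particular, \eqref{hw} holds for all $|t|\geq1$ with $c=\sigma$.
\end{theorem}

Uniqueness holds in $C([-T,T];H^3)$ for each $T>0$, and hence in $C([-T,T];G^{\sigma'})$ for every $\sigma'>0$. No lower bound that tends to infinity with $t$ is possible, because the soliton $12\kappa^2\operatorname{sech}^2(\kappa(x-4\kappa^2t))$ has radius $\pi/(2\kappa)$ at all times. We do not claim that $u(t)$ stays in $G^{\sigma_0}$.

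The idea of the proof is as follows. Put $q=-u/6$. To each polynomial $P$ with nonnegative coefficients we attach an exactly conserved energy with quadratic part $\int P(\xi)|\widehat q(\xi)|^2\,\mathrm d\xi$. A count of terms shows that the multiplier of its $k$-linear part is at most
$$
\frac{4^{k-1}}{(2k-4)!}\,P^{(2k-4)}(\mu),\qquad \mu=\frac{|\xi_1|+\cdots+|\xi_k|}{2}.
$$
If $P(\xi)$ behaves like $e^{2\sigma\xi}$, then each derivative of $P$ gains a factor $\sigma$, while $e^{2\sigma\mu}=\prod_l e^{\sigma|\xi_l|}$ gives each factor exactly the weight of $G^\sigma$. So the quadratic part dominates when $\sigma$ is small. Since $P$ is a polynomial, every quantity is finite for smooth solutions, and analyticity is obtained only in the limit $\deg P\to\infty$.

The conserved quantities and their construction (Lemma \ref{lem-gardner}) are due to Miura, Gardner and Kruskal \cite{MGK}, and their use to bound Sobolev norms is classical \cite{BS}. Koch and Tataru \cite{KT} and Killip, Vi\c{s}an and Zhang \cite{KVZ} built conserved energies equivalent to fractional Sobolev norms from a generating function, and we follow the same principle. The contribution here is the multiplier bound above, together with a choice of $P$ for which the comparison is uniform in the degree.

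The closest time-independent results that we know concern the circle. Kappeler and P\"oschel \cite{KP} used Birkhoff coordinates to keep analytic periodic solutions of KdV in a fixed smaller strip. Y.~Wang \cite{W} used a conserved exponential energy of the Lax operator to preserve the strip for small periodic solutions of the Benjamin--Ono equation, and mentions the conjecture that integrability also prevents decay of the radius for KdV. Like these works, our proof depends on integrability. For non-integrable equations, where almost conservation laws remain the main tool, see \cite{AK,BC}.

\section{Preliminaries}

\subsection{Global well-posedness}

The only result on \eqref{kdv} that we quote is the following.

\begin{proposition}[\cite{BS}]\label{prop-bs}
Let $s\geq3$ be an integer and let $u_0\in H^s(\mathbb{R})$ be real-valued. For every $T>0$, problem \eqref{kdv} has exactly one solution in $C([-T,T];H^s)$.
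\end{proposition}

Negative times are covered by the symmetry $(t,x)\mapsto(-t,-x)$. Let $H^\infty$ be the space of real-valued functions that lie in every $H^s$. It is closed under products and derivatives, and it contains the real-valued elements of $G^{\sigma_0}$. If $u_0\in H^\infty$, then Proposition \ref{prop-bs} and the equation give $u\in C^\infty(\mathbb{R};H^s)$ for all $s$. We call such solutions \emph{smooth}. It is convenient to work with $q=-u/6$, which solves
\begin{align}\label{kdvq}
q_t+q_{xxx}-6qq_x=0.
\end{align}

\subsection{Conserved quantities for KdV}

Throughout, $\varepsilon$ is a formal variable. Identities between power series in $\varepsilon$ are meant coefficient by coefficient, so no question of convergence arises.

For $q\in H^\infty$, Gardner's relation
\begin{align}\label{gardner}
q=w+\varepsilon w_x+\varepsilon^2w^2
\end{align}
has a unique solution $w=\sum_{N\geq0}\varepsilon^Nw_N$, given by
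$$
w_0=q,\qquad w_N=-\partial_xw_{N-1}-\sum_{a+b=N-2}w_aw_b\quad(N\geq1).
$$
Each $w_N$ is a polynomial in $q$ and its derivatives without constant term, so it lies in $H^\infty$. Define $I_N(q)$ by
\begin{align}\label{IN}
\frac1{2\pi}\int_{\mathbb{R}}w^2\,\mathrm dx=\sum_{N\geq0}\varepsilon^NI_N(q).
\end{align}
For example, $2\pi I_0=\int q^2\,\mathrm dx$ and $2\pi I_2=-\int(q_x^2+2q^3)\,\mathrm dx$.

\begin{lemma}[\cite{MGK}]\label{lem-gardner}
If $q$ is a smooth solution of \eqref{kdvq}, then each $I_N(q(t))$ is independent of $t$.
\end{lemma}

\begin{proof}
Put $L=1+\varepsilon\partial_x+2\varepsilon^2w$ and $h=w+\varepsilon^2w^2=q-\varepsilon w_x$. Differentiating \eqref{gardner} gives
$$
Lw_t=q_t,\qquad Lw_x=q_x,\qquad Lw_{xxx}=q_{xxx}-6\varepsilon^2w_xw_{xx},
$$
and therefore
$$
L(hw_x)=hq_x+\varepsilon h_xw_x=qq_x-\varepsilon^2w_xw_{xx}.
$$
Hence $L(w_t+w_{xxx}-6hw_x)=q_t+q_{xxx}-6qq_x=0$. The operator $L$ is injective, since it does not change the lowest nonzero coefficient of a series. Thus $w_t=-w_{xxx}+6hw_x$, and
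$$
\partial_t(w^2)=\partial_x\big(w_x^2-2ww_{xx}+4w^3+3\varepsilon^2w^4\big).
$$
Integration in $x$ finishes the proof.
\end{proof}

For a polynomial $P(\xi)=\sum_Np_N\xi^N$ we define the energy
\begin{align}\label{EP}
E_P(q)=\sum_N p_N\,i^NI_N(q).
\end{align}
The sum is finite, so $E_P$ is conserved by smooth solutions.

\subsection{Multi-linear forms}

Let $\Gamma_k$ be the hyperplane $\xi_1+\cdots+\xi_k=0$, with measure $\mathrm d\xi_1\cdots\mathrm d\xi_{k-1}$. Our normalization gives $\widehat{fg}=\widehat f*\widehat g$ and $\frac1{2\pi}\int f\,\mathrm dx=\widehat f(0)$. As in \cite{CKSTT}, we write
$$
\Lambda_k(M)=\int_{\Gamma_k}M(\xi_1,\dots,\xi_k)\,\widehat q(\xi_1)\cdots\widehat q(\xi_k).
$$
The integral converges absolutely when $M$ is a polynomial and $q\in H^\infty$. On $\Gamma_k$ the positive and negative frequencies balance, so we may set
\begin{align}\label{mu}
\mu=\sum_{\xi_l>0}|\xi_l|=\sum_{\xi_l<0}|\xi_l|.
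\end{align}
In particular, \emph{the sum of any subset of $\xi_1,\dots,\xi_k$ lies in $[-\mu,\mu]$.}

\section{Point-wise bounds for the multipliers of $E_P$}

We first expand $E_P$ into multi-linear forms, and then choose $P$.

\subsection{Decomposition}

\begin{lemma}\label{lem-decomp}
Let $P$ be a polynomial with nonnegative coefficients. There are polynomials $M_k$, $k\geq3$, all but finitely many of them zero, such that
\begin{align}\label{decomp}
E_P(q)=\int_{\mathbb{R}}P(\xi)|\widehat q(\xi)|^2\,\mathrm d\xi+\sum_{k\geq3}\Lambda_k(M_k),\quad q\in H^\infty,
\end{align}
and
\begin{align}\label{Mk}
|M_k|\leq\frac{4^{k-1}}{(2k-4)!}\,P^{(2k-4)}(\mu)\quad\text{on }\Gamma_k.
\end{align}
\end{lemma}

\begin{proof}
Multiply \eqref{gardner} by $w$ and integrate. Since $\int ww_x\,\mathrm dx=0$,
\begin{align}\label{key}
\int_{\mathbb{R}}w^2\,\mathrm dx=\int_{\mathbb{R}}(qw-\varepsilon^2w^3)\,\mathrm dx.
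\end{align}
We expand the right-hand side in powers of $q$. Let $R=(1+\varepsilon\partial_x)^{-1}=\sum_{N\geq0}(-\varepsilon\partial_x)^N$. Then \eqref{gardner} reads $w=Rq-\varepsilon^2R(w^2)$, and its solution is
$$
w=\sum_{k\geq1}(-\varepsilon^2)^{k-1}W_k,\qquad W_1=Rq,\quad W_k=\sum_{a+b=k}R(W_aW_b)\quad(k\geq2),
$$
where the indices are positive integers. Consequently
\begin{align}\label{Vk}
qw-\varepsilon^2w^3=\sum_{k\geq2}(-\varepsilon^2)^{k-2}V_k,\qquad V_k=qW_{k-1}+\sum_{a+b+d=k}W_aW_bW_d.
\end{align}

By a \emph{monomial} we mean an expression built from copies of $q$ by taking products and applying $R$. By induction, $W_k$ is a sum of $\gamma_k$ monomials, each with $k$ copies of $q$ and $2k-1$ copies of $R$. Here $\gamma_1=1$ and $\gamma_k=\sum_{a+b=k}\gamma_a\gamma_b$, so these are the Catalan numbers, and $\gamma_k=\frac1k\binom{2k-2}{k-1}\leq4^{k-1}$. It follows that $V_k$ is a sum of
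$$
\gamma_{k-1}+\sum_{a+b+d=k}\gamma_a\gamma_b\gamma_d=\gamma_{k-1}+\sum_{a=1}^{k-2}\gamma_a\gamma_{k-a}=\gamma_k
$$
monomials, each with $k$ copies of $q$ and $2k-3$ copies of $R$.

Now substitute $\varepsilon=iz$, so that $i^NI_N$ is the coefficient of $z^N$ in \eqref{IN}. Fix a monomial of $V_k$, give its copies of $q$ the frequencies $\xi_1,\dots,\xi_k$, and put $j=2k-4$. Then $(-\varepsilon^2)^{k-2}=z^j$. Each of the $j+1$ copies of $R$ has symbol $(1-z\eta)^{-1}$, where $\eta$ is the sum of the frequencies on which it acts. By \eqref{key} and \eqref{Vk}, the monomial thus contributes
$$
\Lambda_k\Big(\frac{z^j}{(1-z\eta_0)\cdots(1-z\eta_j)}\Big)
$$
to \eqref{IN}, where each of $\eta_0,\dots,\eta_j$ is the sum of a subset of the frequencies. Its contribution to $E_P$ is therefore $\Lambda_k$ of the polynomial
\begin{align}\label{symbol}
\sum_{N\geq j}p_N\sum_{\substack{\nu_0+\cdots+\nu_j=N-j\\ \nu_0,\dots,\nu_j\geq0}}\eta_0^{\nu_0}\cdots\eta_j^{\nu_j}.
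\end{align}

For $k=2$ the only monomial is $qRq$, and \eqref{symbol} equals $P(\xi_2)$. Since $q$ is real, this gives the first term of \eqref{decomp}. For $k\geq3$, let $M_k$ be the sum of \eqref{symbol} over the $\gamma_k$ monomials; it vanishes if $j>\deg P$. The inner sum in \eqref{symbol} has $\binom Nj$ terms, and $|\eta_0|,\dots,|\eta_j|\leq\mu$ on $\Gamma_k$. Hence
$$
|M_k|\leq4^{k-1}\sum_{N\geq j}p_N\binom Nj\mu^{N-j}=4^{k-1}\frac{P^{(j)}(\mu)}{j!},
$$
which is \eqref{Mk}.
\end{proof}

\begin{remark}
The identity \eqref{key} is the only cancellation used in the estimate. Expanding $w^2$ directly would put one more copy of $R$ in each monomial, and would replace $\binom Nj$ by the larger number $\binom{N+1}{j+1}$.
\end{remark}

\subsection{Estimates for $M_k$}

Let $\sigma>0$ and let $n\geq1$ be an integer. From now on,
\begin{align}\label{P}
P(\xi)=(1+\sigma\xi)^2\Big(1+\frac{\sigma\xi}{n}\Big)^{2n}.
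\end{align}
We also set
$$
m(\xi)=\Big(1+\frac{\sigma|\xi|}{n}\Big)^n,\qquad\omega(\xi)=(1+\sigma|\xi|)\,m(\xi),
$$
so that $P(|\xi|)=\omega(\xi)^2$.

\begin{lemma}\label{lem-point}
For $P$ given by \eqref{P} and $k\geq3$, we have on $\Gamma_k$
$$
|M_k|\leq\frac{4^{k-1}(4\sigma)^{2k-4}}{(2k-4)!}\sum_{1\leq a<b\leq k}\omega(\xi_a)\,\omega(\xi_b)\prod_{l\neq a,b}m(\xi_l).
$$
\end{lemma}

\begin{proof}
The polynomial $P$ is a product of factors $1+\alpha_r\xi$ with $\alpha_r>0$ and $\sum_r\alpha_r=4\sigma$. Each factor is at least $1$ at $\xi=\mu$, so the product rule gives
$$
P^{(j)}(\mu)\leq(4\sigma)^jP(\mu)=(4\sigma)^j\omega(\mu)^2.
$$
By \eqref{Mk}, it remains to bound $\omega(\mu)^2$ by the sum over $a<b$. This is clear if $\mu=0$. Otherwise the sets $A=\{l:\xi_l>0\}$ and $B=\{l:\xi_l<0\}$ are nonempty and disjoint. For finitely many numbers $x_l\geq0$ (at least one), $1+\sum x_l$ is at most $\sum(1+x_l)$ and also at most $\prod(1+x_l)$. Applying this to the two formulas \eqref{mu} for $\mu$, we get
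$$
\omega(\mu)\leq\Big(\sum_{a\in A}(1+\sigma|\xi_a|)\Big)\prod_{l\in A}m(\xi_l),\qquad
\omega(\mu)\leq\Big(\sum_{b\in B}(1+\sigma|\xi_b|)\Big)\prod_{l\in B}m(\xi_l).
$$
Multiplying these inequalities and using $m\geq1$ completes the proof.
\end{proof}

\section{The analyticity radius for KdV}

\subsection{Comparison with the conserved energy}

For $q\in H^\infty$, write $X(q)=\|\omega\,\widehat q\|_{L^2}$. For fixed $\sigma$ and $n$, this norm is equivalent to that of $H^{n+1}$.

\begin{lemma}\label{lem-comp}
There is an absolute constant $\delta>0$, independent of $\sigma$ and $n$, such that every $q\in H^\infty$ with $\sigma^{3/2}X(q)\leq\delta$ satisfies
$$
\tfrac14X(q)^2\leq|E_P(q)|\leq\tfrac54X(q)^2.
$$
\end{lemma}

\begin{proof}
Write $X=X(q)$. We have $0\leq P(\xi)\leq\omega(\xi)^2$, with equality on the right for $\xi\geq0$. Since $|\widehat q|$ is even,
\begin{align}\label{quad}
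\tfrac12X^2\leq\int_{\mathbb{R}}P(\xi)|\widehat q(\xi)|^2\,\mathrm d\xi\leq X^2.
\end{align}
By the Cauchy--Schwarz inequality,
$$
\|m\,\widehat q\|_{L^1}\leq\|(1+\sigma|\xi|)^{-1}\|_{L^2}\,X=(2/\sigma)^{1/2}X.
$$
We now use Lemma \ref{lem-point} and Young's convolution inequality, with the two factors $\omega|\widehat q|$ in $L^2$ and the $k-2$ factors $m|\widehat q|$ in $L^1$. This gives
$$
|\Lambda_k(M_k)|\leq\frac{4^{k-1}(4\sigma)^{2k-4}}{(2k-4)!}\binom k2\Big(\frac2\sigma\Big)^{\frac{k-2}2}X^k,\quad k\geq3.
$$
Summing over $k$, we obtain
$$
\sum_{k\geq3}|\Lambda_k(M_k)|\leq X^2F(\sigma^{3/2}X),\qquad
F(y)=\sum_{k\geq3}\frac{2k(k-1)}{(2k-4)!}\,(64\sqrt2\,y)^{k-2}.
$$
The function $F$ is entire, does not depend on $\sigma$ or $n$, and vanishes at $0$. Choose $\delta>0$ such that $F\leq\frac14$ on $[0,\delta]$. The lemma then follows from \eqref{decomp} and \eqref{quad}.
\end{proof}

\subsection{The proof of Theorem \ref{thm}}

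Take $c_0=\delta^{2/3}$ and define $\sigma$ by \eqref{sigma}; the case $u_0=0$ is trivial. Proposition \ref{prop-bs} provides the unique smooth global solution $u$. Put $q=-u/6$ and fix $n\geq1$. The function $X(t):=X(q(t))$ is finite and continuous, because $q\in C(\mathbb{R};H^{n+1})$. Since $\omega(\xi)\leq e^{2\sigma|\xi|}\leq e^{\sigma_0|\xi|}$,
\begin{align}\label{initial}
X(0)\leq\tfrac16\|u_0\|_{G^{\sigma_0}},\qquad\text{and so}\qquad\sigma^{3/2}X(0)\leq\delta/6.
\end{align}

At any time $t$ with $\sigma^{3/2}X(t)\leq\delta$, Lemma \ref{lem-comp} and the conservation of $E_P$ give
\begin{align}\label{trap}
X(t)^2\leq4|E_P(q(t))|=4|E_P(q(0))|\leq5X(0)^2,
\end{align}
and hence $\sigma^{3/2}X(t)\leq\delta/2$. So the continuous function $\sigma^{3/2}X(t)$ starts below $\delta$ and never takes the value $\delta$. Therefore \eqref{trap} holds for all $t\in\mathbb{R}$. Together with \eqref{initial}, this shows that
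$$
\Big\|(1+\sigma|\xi|)\Big(1+\frac{\sigma|\xi|}n\Big)^n\widehat u(t,\xi)\Big\|_{L^2}\leq\sqrt5\,\|u_0\|_{G^{\sigma_0}}
$$
for all $t$ and $n$. Letting $n\to\infty$, we conclude from Fatou's lemma that
$$
\big\|(1+\sigma|\xi|)e^{\sigma|\xi|}\widehat u(t,\xi)\big\|_{L^2}\leq\sqrt5\,\|u_0\|_{G^{\sigma_0}},\quad t\in\mathbb{R}.
$$
This contains the asserted bound on $\|u(t)\|_{G^\sigma}$. It also shows that the frequencies $|\xi|>K$ contribute $O(1/K)$ to that norm, uniformly in $t$. As $u\in C(\mathbb{R};L^2)$, it follows that $u\in C(\mathbb{R};G^\sigma)$. Finally, $\sigma$ depends only on $\sigma_0$ and $\|u_0\|_{G^{\sigma_0}}$, and $\sigma\geq\sigma|t|^{-1/4}$ for $|t|\geq1$, which gives \eqref{hw}. \qed

\end{document}
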